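\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Wr}{Wr}

\title{\bf Finite $\W$ Transformations for All Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite classical $\W$ transformations are studied for the Drinfel'd--Sokolov algebra of an arbitrary simple Lie algebra $\g$. For $sl(N)$ we find linear conditions on the Christoffel symbols which are equivalent to the multi-time equations, and we obtain the finite $\W_N$-diffeomorphisms for every $N$. We then prove that the finite transformations can be written in terms of arbitrary functions and finitely many of their derivatives if and only if $\g$ is not $G_2$, $F_4$ or $E_8$. In these three cases one integration is necessary and sufficient. Global transformations and $\W$-Schwarzians are also given.
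\end{abstract}

\section{Introduction}

Drinfel'd--Sokolov (DS) reduction \cite{DS} associates a classical $\W$-algebra $\W(\g)$ with each simple Lie algebra $\g$ of rank $r$. Its infinitesimal transformations are differential expressions in $r$ arbitrary functions. For the Virasoro algebra the same is true of the finite transformations, which are changes of variable. For $\g=sl(N)$ one can try to keep this picture by adding times \cite{GM}, and looking for the changes of $t_1,\dots,t_{N-1}$ ($\W$-Diff) that preserve the form of
\begin{equation}\label{mt}
LX\equiv\Big(\p^N+\sum_{j=0}^{N-2}U_{N-j}\,\p^j\Big)X=0,\qquad
\p_kX=P_kX,\quad k=2,\dots,N-1 .
\end{equation}
Here $\p_k=\p/\p t_k$, $\p=\p_1$ and $P_k=(L^{k/N})_+$. Gomis, Herrero, Kamimura and Roca \cite{GHKR} carried this out for $N=3$. They obtained \eqref{mt} by gauge-fixing a flat connection and found the finite $\W_3$ transformations explicitly. They also report a discussion of the gauge conditions for general $N$, worked out for $N=3,4$. Govindarajan \cite{Gov} studied the infinitesimal transformations for general $N$.

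Outside the multi-time approach, finite transformations are described by pairs of curves in a flag manifold, each subject to a differential constraint. Khazaeipoul \cite{Kh} has recently built the symplectic groupoid of such pairs for the series $A$, $B$, $C$. The constraint is familiar from Toda theory, where it is solved by iterated integrals \cite{LS,Dol,Nie}. A formula like that of \cite{GHKR} requires a solution without integrals. In the theory of harmonic maps such solutions were found for the orthogonal groups by Ferreira, Sim\~oes and Wood \cite{FSW}. They report a symplectic version by Oliver, and remark that an extension to general groups seems difficult. For $G_2$ the constraint reduces to $z'=(y'')^2$, which has no integral-free general solution by a theorem of Hilbert \cite{Hil}.

We will first extend the multi-time construction to every $N$. We will then settle the question for every $\g$:

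\begin{quote}\em
The finite transformations of $\W(\g)$ can be written in terms of arbitrary functions and finitely many of their derivatives if and only if $\g\neq G_2,F_4,E_8$. For these three algebras exactly one integration is needed.
\end{quote}

\noindent
To our knowledge the cases $E_6$, $E_7$, $F_4$ and $E_8$ are new. The construction is uniform in $\g$, and it covers every transformation of every background, with no genericity assumption. All statements are local and all functions are holomorphic.

The gauge conditions for $\W_N$ are given in sect.\,2 and the finite $\W$-Diff in sect.\,3. Sect.\,4 constructs the finite transformations for general $\g$, and sect.\,5 proves that the integration cannot be avoided for $G_2$, $F_4$ and $E_8$. The last section contains some consequences and open points.

\section{Covariant Formalism and Multi-time $\W_N$ Equations}

Following \cite{GHKR}, we start from $\nabla_j\nabla_kX=0$ for a density $X$ of weight $1/N$ in $N-1$ dimensions. It is shown there that $N$ independent solutions exist when the connection $\Gamma$ is flat and symmetric. In terms of flat coordinates $\kappa^a$ they form the vector
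\begin{equation}\label{sol}
X=\det(\p_j\kappa^a)^{-1/N}\,(1,\kappa^1,\dots,\kappa^{N-1})^T .
\end{equation}
Written out, the covariant equations are
\begin{equation}\label{cov}
\p_j\p_kX=\sum_{m=1}^{N-1}\Pi^m_{jk}\,\p_mX+\Pi^0_{jk}X,\qquad
\Pi^m_{jk}=\Gamma^m_{jk}-\frac1N\big(\delta^m_j\Gamma^l_{lk}+\delta^m_k\Gamma^l_{lj}\big).
\end{equation}
The $\Pi^m_{jk}$ with $m\geq1$ are Thomas' projective symbols \cite{Th}. The form of $\Pi^0_{jk}$ will not be needed.

Let $\Omega=(X,\p_1X,\dots,\p_{N-1}X)$. For any vector $X=X^0(1,\kappa^1,\dots,\kappa^{N-1})^T$ one has $\det\Omega=(X^0)^N\det(\p_j\kappa^a)$. Thus the vectors \eqref{sol} are characterized by $\det\Omega=1$.

We impose, for $1\le k,m\le N-1$,
\begin{equation}\label{gauge}
\Pi^m_{1k}=\delta^m_{k+1}\quad(m\ge k),\qquad\qquad
\Pi^m_{1k}=H_{k-m}\quad(m<k),
\end{equation}
with unspecified functions $H_1,\dots,H_{N-2}$. The second condition just says that the matrix $\Pi^m_{1k}$ is constant along its diagonals. For $N=3$ we get $\Gamma^2_{11}=1$ and $\Gamma^1_{11}=2\Gamma^2_{12}$, the gauge of \cite{GHKR}.

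We now show that \emph{the covariant equations in the gauge \eqref{gauge} are exactly the multi-time systems \eqref{mt} with $N$ independent solutions.}

Two identities are needed. The first is the usual recursion for the KP currents \cite{FMP}. Put $Q=L^{1/N}$ and expand $\p=Q+\sum_{l\ge1}h_lQ^{-l}$. Multiplying by $Q^k$ on the right and taking differential parts gives
\begin{equation}\label{recP}
P_{k+1}=\p\circ P_k-\sum_{l=1}^{k-1}h_lP_{k-l}-q_k,\qquad P_1=\p,\quad P_N=L,
\end{equation}
where $q_k$ is a function.

For the second, let $X$ be a basis of solutions of $LX=0$ and let $\Wr$ be the Wronskian in $t_1$. For a differential operator $M$ define
\[
\tau(M)=\frac{d}{d\epsilon}\log\Wr(X+\epsilon MX)\Big|_{\epsilon=0}.
\]
This is the sum over $0\le j<N$ of the coefficient of $\p^j$ in the remainder of $\p^j\circ M$ modulo $L$. It is therefore linear in $M$ and a differential polynomial in the coefficients of $M$ and $L$. We have
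\begin{equation}\label{tau}
\tau(a)=Na\quad\text{for a function }a,\qquad\qquad \tau(P_k)=0 .
\end{equation}
The first formula is clear. For the second, note that $L+\epsilon[P_k,L]$ annihilates $X+\epsilon P_kX$ to first order in $\epsilon$, and that $[P_k,L]$ has order at most $N-2$ \cite{Di}. Hence $\p\,\tau(P_k)=0$ for every $L$. A differential polynomial of positive weight with this property vanishes.

Suppose first that $X$ is a basis of solutions of \eqref{mt}. Then $\det\Omega=\Wr X$, which is independent of all the times by \eqref{tau}. So $X$ can be normalized to the form \eqref{sol}. Applying \eqref{recP} to $X$ gives \eqref{gauge} with $H_l=h_l$.

Conversely, assume \eqref{gauge} and define
\begin{equation}\label{recM}
M_1=\p,\qquad M_{k+1}=\p\circ M_k-\sum_{l=1}^{k-1}H_lM_{k-l}-\Pi^0_{1k}.
\end{equation}
Each $M_k$ is $\p^k$ plus terms of order at most $k-2$. The equations \eqref{cov} with $j=1$ give $\p_kX=M_kX$ for $k<N$, and $M_NX=0$. We put $L=M_N$ and must show that the differences $R_k=M_k-P_k$ vanish. We know that $R_N=0$. Since $\Wr X=\det\Omega=1$, we also have $\tau(M_k)=0$, and so $\tau(R_k)=0$, for $k<N$.

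Assume inductively that $H_l=h_l$ for $l\le s-2$ and that every $R_k$ has order at most $k-s$. This holds for $s=2$. Let $s<N$, and let $\rho_k$ be the coefficient of $\p^{k-s}$ in $R_k$. As $R_s$ is a function, \eqref{tau} gives $\rho_s=0$. Subtracting \eqref{recP} from \eqref{recM} gives
\[
\rho_{k+1}=\rho_k+h_{s-1}-H_{s-1},\qquad s\le k<N .
\]
Therefore $0=\rho_N=(N-s)(h_{s-1}-H_{s-1})$. It follows that $H_{s-1}=h_{s-1}$ and that all $\rho_k$ vanish, which is the hypothesis for $s+1$. At $s=N$ we obtain $M_k=P_k$ for all $k$.

Note that \eqref{gauge} involves only the projective class of $\Gamma$. In the projective space with homogeneous coordinates $X$, the directions $\p_1,\dots,\p_k$ span the osculating $k$-planes of the $t_1$-lines.

\section{$\W$-diffeomorphisms and Finite $\W_N$-Symmetry}

Write $\p_j\Omega=\Omega\,\Pi_j$. The $N\times N$ matrix $\Pi_j$ has entries $\Pi^m_{jk}$, $0\le k,m<N$, with $\Pi^m_{j0}=\delta^m_j$. By \eqref{mt} and its integrability conditions $\p_jL=[P_j,L]$, these entries are differential polynomials in the generators $U_k$.

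Consider a change of coordinates $t=\varphi(\tilde t)$ with Jacobian $J$. With $e=(1,0,\dots,0)^T$ we define
\begin{equation}\label{K}
\D=\tilde\p_1+\sum_j(\tilde\p_1\varphi^j)\,\Pi_j(\varphi),\qquad
K=\det(e,\D e,\dots,\D^{N-1}e),\qquad \psi=K^{-1/N}e,
\end{equation}
and
\begin{equation}\label{Ut}
\tilde U_{N-j}=-\det\big(\psi,\dots,\D^{j-1}\psi,\ \D^N\psi,\ \D^{j+1}\psi,\dots,\D^{N-1}\psi\big).
\end{equation}
Let $\tilde L$ and $\tilde P_k$ be the operators built from the $\tilde U$'s. Then \emph{$\varphi$ is a $\W$-Diff if and only if $K\ne0$ and}
\begin{equation}\label{wdiff}
\tilde\p_k\varphi^m=K^{1/N}\big(\tilde P_k(\D)\,\psi\big)^m,\qquad k=2,\dots,N-1,\quad m=1,\dots,N-1 .
\end{equation}
\emph{In that case $J=K$, and the transformed generators are \eqref{Ut}.}

To see this put $Y=\Omega(\varphi)\psi=K^{-1/N}X(\varphi)$. From $\tilde\p_1\circ\Omega(\varphi)=\Omega(\varphi)\D$ we get $K=\Wr X(\varphi)$ and $\Wr Y=1$. By Cramer's rule, \eqref{Ut} is the statement $\tilde LY=0$. Equations \eqref{wdiff} are the components $m\ge1$ of $\tilde\p_kY=\tilde P_kY$ in the frame $\Omega(\varphi)$.

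If $\varphi$ is a $\W$-Diff, the transformed density $\tilde X=J^{-1/N}X(\varphi)$ has Wronskian $\det\tilde\Omega=1$. Hence $J=K$, $\tilde X=Y$, and \eqref{wdiff} holds. Conversely, \eqref{wdiff} says that $\tilde\p_kY=(\tilde P_k+a_k)Y$ for some functions $a_k$. Since $\Wr Y=1$, \eqref{tau} gives $a_k=0$. Then $J/K=\det(Y,\tilde\p_1Y,\dots,\tilde\p_{N-1}Y)=\Wr Y=1$, so $\tilde X=Y$ solves \eqref{mt} in the new coordinates.

For $N=3$ one has $\Pi^2_{11}=1$, $\Pi^2_{22}=-\Pi^1_{12}=T/3$ and $\Pi^1_{22}=-V_3$ in the notation of \cite{GHKR}. With $\varphi=(f,g)$ we find
\[
K=\dot f\ddot g-\ddot f\dot g+\dot f^3+T\dot f\dot g^2+V_3\dot g^3,
\]
and \eqref{wdiff} becomes their pair of defining equations.

The restriction of $\varphi$ to the $\tilde t_1$-axis consists of $N-1$ functions, subject only to $K\ne0$. They determine $\tilde L$ and $\tilde X$ on the axis through \eqref{K} and \eqref{Ut}. The Gel'fand--Dickey flows commute \cite{Di}, so $\tilde L$ and $\tilde X$ extend uniquely as formal power series in the other times. The same is then true of $\varphi$, which is fixed by $X(\varphi)\propto\tilde X$ because $X$ defines a local chart of projective space.

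For $U_k=0$ the solutions are $X=(p_0,\dots,p_{N-1})^T$, where $\exp\sum_kt_k\lambda^k=\sum_kp_k(t)\lambda^k$. A $\W$-Diff preserves $U_k=0$ exactly when $\tilde X$ is another basis of these solutions. The global transformations are therefore
\begin{equation}
p_a(t)=\frac{\sum_bC_{ab}\,p_b(\tilde t)}{\sum_bC_{0b}\,p_b(\tilde t)},\qquad C\in SL(N).
\end{equation}
For any $\W$-Diff starting from $U_k=0$, the function $J^{-1/N}$ is a component of $\tilde X$. The generator $U_k$ enters $P_k$ only through the term $kU_k/N$, and the higher generators do not enter. With $\tilde\p_N\equiv0$, the $\W$-Schwarzians are thus given recursively by the Jacobian alone:
\begin{equation}
\tilde U_k=\frac Nk\,J^{1/N}\Big(\tilde\p_k-\tilde P_k\big|_{\tilde U_k=0}\Big)J^{-1/N},\qquad k=2,\dots,N .
\end{equation}

\section{Finite $\W$-Symmetry for a Simple Lie Algebra}

From now on there is one time $t$, and a dot denotes $d/dt$. Let $G$ be the adjoint group of the complex simple Lie algebra $\g$, and $B$ its upper Borel subgroup. The lowering generators $f_1,\dots,f_r$ generate the nilpotent algebra $\n=\n_1\oplus\n_2\oplus\cdots$, graded by height. We put $f=\sum f_i$, write $f_\alpha$ for the lowering operator of a positive root $\alpha$, and number the nodes as in \cite{Bou}.

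A background is a connection $A=f+W(t)$ in a fixed DS gauge, the $r$ components of $W$ being the generators. We use the basic result of \cite{DS} in the following form. A connection $\sum u_if_i+\beta$, with all $u_i\neq0$ and $\beta$ in the Lie algebra of $B$, is brought to the DS gauge by a unique $B$-valued gauge transformation. This transformation is polynomial in $u_i^{\pm1}$, $\beta$ and their derivatives.

A finite $\W$ transformation of $A$ is a $G$-valued function $g(t)$ such that $\tilde A=g^{-1}Ag+g^{-1}\dot g$ is again in the DS gauge \cite{BF}. It acts on the solutions of $\dot\Psi=\Psi A$ by $\Psi\to\Psi g$. For $sl(N)$, $\Psi$ is the Wronskian matrix of $X$, and a $\W$-Diff gives $\Psi g=\Omega(\varphi)(\psi,\D\psi,\dots,\D^{N-1}\psi)$ on the axis.

Near a given point, say $t=0$, choose a constant $\gamma\in G$ for which there is a Gauss decomposition
\begin{equation}\label{gauss}
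\Psi g=\gamma\,n\,b,\qquad n(t)\in\exp\n,\quad b(t)\in B .
\end{equation}
The condition on $\tilde A$ implies
\begin{equation}\label{hor}
n^{-1}\dot n=\sum_{i=1}^ru_i(t)f_i,\qquad u_i\ne0 .
\end{equation}
Conversely, a solution of \eqref{hor} determines $b$ by the result just quoted, and hence a finite transformation. Taking the $u_i$ as the free functions leads to iterated integrals. We will show instead that:

\begin{quote}\em
There is a rational expression $n[y]$ in $r$ arbitrary functions $y_i$ and finitely many of their derivatives which solves \eqref{hor} wherever its denominators and the $u_i$ do not vanish. For $G_2$, $F_4$, $E_8$ it contains in addition one integral of such a rational expression. Every finite transformation of every background has, near any given point, the form
\begin{equation}\label{main}
g=\Psi^{-1}\gamma\,n[y]\,b[y]
\end{equation}
with a constant $\gamma$ and non-vanishing denominators.
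\end{quote}

The construction removes one node of the Dynkin diagram at a time, as is done for the orthogonal groups in \cite{FSW}. For a node $i$, let $\fa\subset\n$ be spanned by the $f_\alpha$ with $\alpha$ containing $\alpha_i$. Let $\fa_1$, of dimension $d$, be spanned by those containing it once. The node is chosen as follows:
\[
\begin{array}{c|cccccc|ccc}
\g&A_r&B_r&C_r&D_r&E_6&E_7&G_2&F_4&E_8\\ \hline
i&1&1&r&r&1&7&2&1&8\\
\text{remainder}&A_{r-1}&B_{r-1}&A_{r-1}&A_{r-1}&D_5&E_6&A_1&C_3&E_7\\
d&r&2r-1&\frac{r(r+1)}2&\frac{r(r-1)}2&16&27&4&14&56
\end{array}
\]
In the first six columns $\alpha_i$ occurs once in the highest root $\theta$, so $\fa=\fa_1$ is abelian. In the last three, $\fa=\fa_1\oplus\mathbb Cf_\theta$ is a Heisenberg algebra. None of the last three algebras occurs as a remainder.

Write $n=\exp(x+zf_\theta)\,m$, where $x\in\fa_1$ and $m$ lies in the nilpotent group of the remainder. The term $zf_\theta$ is present only in the Heisenberg case. Then \eqref{hor} splits into the same equation for $m$, together with
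\begin{equation}\label{split}
\dot x=u_i\,v,\qquad v\equiv\Ad_mf_i\in\fa_1,\qquad\qquad \dot z\,f_\theta=\tfrac12[x,\dot x].
\end{equation}
By induction $m$, and hence $v$, is known in terms of $r-1$ arbitrary functions. The equation for $x$ is linear, and it can be solved by the classical adjoint method \cite{Sil}. Assume for the moment that
\begin{equation}\label{Delta}
\Delta\equiv\det(v,\dot v,\dots,v^{(d-1)})\neq0 ,
\end{equation}
and define $w(t)\in\fa_1^*$ by $\langle w,\xi\rangle=\det(v,\dots,v^{(d-2)},\xi)/\Delta$. Successive differentiation shows that $\langle w^{(k)},v^{(j)}\rangle$ is $0$ for $j+k<d-1$ and $(-1)^k$ for $j+k=d-1$. Hence $w,\dots,w^{(d-1)}$ is a basis of $\fa_1^*$. Let $\eta_0,\dots,\eta_{d-1}$ be the dual basis.

If $\dot x=u_iv$ and we put $y_i=\langle w,x\rangle$, then $y_i^{(k)}=\langle w^{(k)},x\rangle$ for $k<d$. This and one more differentiation give
\begin{equation}\label{xsol}
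x=\sum_{k=0}^{d-1}y_i^{(k)}\eta_k,\qquad
u_i=(-1)^{d-1}\big(y_i^{(d)}-\langle w^{(d)},x\rangle\big).
\end{equation}
Conversely, define $x$ by \eqref{xsol} with $y_i$ arbitrary. Differentiating $\langle w^{(k)},x\rangle=y_i^{(k)}$ gives $\langle w^{(k)},\dot x\rangle=0$ for $k\le d-2$, so $\dot x$ is proportional to $v$. This completes the definition of $n[y]$. The only integral is $zf_\theta=\frac12\int[x,\dot x]\,dt$.

\medskip

It remains to show that, for a given $g$, the constant $\gamma$ can be chosen so that \eqref{Delta} holds at $t=0$ at every step. Let $V$ be the $i$-th fundamental module of $\g$, with highest weight vector $|i\rangle$ and dual covector $\langle i|$. Grade $V$ by the number of times $\alpha_i$ has been subtracted, and let $\Lambda\subset V^*$ be the dual of the levels $0$ and $1$. The components of $n|i\rangle$ in these levels are $(1,x)$, and their Wronskian is $u_i^d\Delta$.

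Call $k\in G$ \emph{good} for $n$ if the functions $\langle\ell|k\,n(t)|i\rangle$, with $\langle\ell|$ running over a basis of $\Lambda$, have non-zero Wronskian at $t=0$. This condition is Zariski open, and it is unaffected by a common non-zero factor. If a good $k$ exists, we can take it such that $k\,n(0)$ has a Gauss decomposition. Replacing $\gamma$ by $\gamma k^{-1}$ then achieves \eqref{Delta}.

Consider first $n=e^{tf}$. The argument here is modelled on the finiteness of the Wronski map \cite{EH}. Let $\mathcal C\subset V^*$ be the closed cone formed by $0$ and the orbit of $\langle i|$, and let
\[
\pi:V^*\to\mathbb C[t],\qquad \pi(\ell)=\langle\ell|e^{tf}|i\rangle .
\]
The kernel of $\pi$ is the annihilator of the vectors $f^j|i\rangle$, so it is invariant under the principal $sl(2)$. Suppose that it met $\mathcal C$ outside $0$. By Borel's fixed point theorem the intersection would contain a line fixed by $f$ and by the Cartan generator of this $sl(2)$. That generator is regular, so the line would be spanned by a weight covector. A weight covector annihilated by $f$ is annihilated by each $f_j$, and is therefore a multiple of $\langle i|$. But $\langle i|e^{tf}|i\rangle=1$, a contradiction.

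It follows that $\pi$ restricts to a finite map on $\mathcal C$. Its differential is then injective at a generic point $\langle i|k$. The tangent space at that point contains $\Lambda k$, so the polynomials $\langle\ell|k\,e^{tf}|i\rangle$ are linearly independent. Their Wronskian is non-zero at some $t_*$, and $k\,e^{t_*f}$ is good.

For a general solution of \eqref{hor} we may assume $n(0)=1$. Let $\delta_\epsilon$ be the element of the Cartan subgroup which multiplies each $f_j$ by $1/(\epsilon u_j(0))$. Then $n_\epsilon(t)=\delta_\epsilon\,n(\epsilon t)\,\delta_\epsilon^{-1}$ satisfies
\[
n_\epsilon^{-1}\dot n_\epsilon=\sum_j\frac{u_j(\epsilon t)}{u_j(0)}f_j ,
\]
so it tends to $e^{tf}$, with all its derivatives, as $\epsilon\to0$. An element $k$ which is good for $e^{tf}$ is good for $n_\epsilon$ when $\epsilon$ is small. Then $k\delta_\epsilon$ is good for $n$.

For the next step we apply the same argument to $m$, with a constant $k'$ in the subgroup of the remainder. This replaces $x$ by $\Ad_{k'}x$, and so does not spoil the Wronskian condition already achieved. Induction on the rank proves \eqref{main}.

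The $y_i$ are themselves rational in $n$ and its derivatives. Together with the constant of integration, when there is one, they are therefore coordinates on the transformations near $g$.

\medskip

The transformed generators $\tilde W=S[y]$ are given by
\begin{equation}
f+S[y]=b^{-1}\Big(\sum_iu_i[y]f_i\Big)b+b^{-1}\dot b .
\end{equation}
They are rational differential expressions for every $\g$, because $z$ does not enter the $u_i$. Two sets of functions give the same $S$ exactly when the products $nb$ differ by a constant left factor in $G$. Thus the $S[y]$ are the $\W$-Schwarzians, and these factors are the global transformations.

As an example take rank two. Let $f_L$ and $f_S$ belong to the long and the short simple root (either choice for $A_2$), and put $v_j=\ad_{f_S}^jf_L$. We have $m=e^{sf_S}$, where $s(t)$ is the first arbitrary function. Regarding the second one as a function $y(s)$, we find
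\begin{equation}
x=e^{s\ad f_S}\sum_{j=0}^{d-1}(-1)^j\,y^{(d-1-j)}(s)\,v_j ,
\end{equation}
with $d=2,3,4$ for $A_2$, $B_2$, $G_2$. For $G_2$, with $f_\theta=[v_0,v_3]$, the remaining equation is $dz/ds=\frac12\,y\,y''''$. Since $yy''''=(y'')^2+(yy'''-y'y'')'$, this is Hilbert's equation.

\section{The Obstruction for $G_2$, $F_4$ and $E_8$}

By a \emph{closed formula} we mean an expression
\begin{equation}\label{closed}
g(t)=\Phi\big(t,\ y_\mu(t),\ \dot y_\mu(t),\dots,\ y_\mu^{(k)}(t)\big),\qquad \mu=1,\dots,q,
\end{equation}
which is a finite transformation of a fixed background for all functions $y_\mu$ whose derivatives lie in the open domain of $\Phi$. The numbers $q$ and $k$ are arbitrary. The function $\Phi$ need not be rational, and it may depend on the background in any way, local or not. The $\W$-Diff restricted to the axis are of this kind, and so is \eqref{main} when it has no integral. We will show that:

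\begin{quote}\em
For $\g=G_2,F_4,E_8$, a closed formula gives locally only one fixed transformation followed by reparametrizations of $t$.
\end{quote}

\noindent
A reparametrization multiplies all the $u_i$ by the same factor, whereas their $r-1$ ratios are arbitrary functions for a general transformation. So no closed formula gives the general transformation, and the integral in \eqref{main} cannot be removed.

As in Hilbert's proof \cite{Hil}, we examine the dependence on the highest derivatives. By \eqref{gauss}, $n$ is locally a function of the arguments of $\Phi$. Let $D$ be the total derivative in $t$. Fix $\mu$, put $\p_j=\p/\p y_\mu^{(j)}$ for $j\ge0$ and $\p_j=0$ for $j<0$, and define
\[
F=n^{-1}Dn,\qquad \xi_j=n^{-1}\p_jn .
\]
By \eqref{hor}, $F=\sum u_if_i$ lies in $\n_1$. The relations $[\p_j,D]=\p_{j-1}$ and $[\p_j,\p_l]=0$ hold for all integers $j,l$. They give the zero-curvature equations
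\begin{gather}
\xi_{j-1}=\p_jF-D\xi_j-[F,\xi_j],\label{zc1}\\
\p_j\xi_l-\p_l\xi_j+[\xi_j,\xi_l]=0 .\label{zc2}
\end{gather}

Suppose that some $\xi_j$ is not everywhere proportional to $F$. Since $\xi_j=0$ for $j>k$, there is a largest such index $p$. As $\xi_{p+1}$ is proportional to $F$, \eqref{zc1} shows that $c\equiv\xi_p$ lies in $\n_1$. By induction, \eqref{zc1} then gives
\[
\xi_{p-a}=(-\ad_F)^a\,c+(\text{terms of height}\le a),\qquad a\ge0 .
\]
Now take $j=p$ and $l=p-a$ in \eqref{zc2}. The derivative terms have height at most $a+1$, so the component of height $a+2$ reads $[c,\ad_F^ac]=0$.

Choose a point where $c$ is not proportional to $F$, and conjugate by the Cartan subgroup so that $F=f$ there. We obtain an element $c=\sum c_if_i$, not proportional to $f$, with
\begin{equation}\label{obs}
[\,c,\ \ad_f^a\,c\,]=0\qquad\text{for all }a\ge0 .
\end{equation}
When $\fa$ is abelian, $c=f_i$ is such an element, in agreement with sect.\,4. We now show that \emph{for $G_2$, $F_4$ and $E_8$ the only solutions of \eqref{obs} in $\n_1$ are the multiples of $f$.}

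Let $c\neq0$ be a solution and let $\Sigma$ be the set of nodes with $c_i\ne0$. Suppose first that $\Sigma$ contains all the nodes, so that $c$ is a principal nilpotent. By Kostant's theorem \cite{Kos} its centralizer has a homogeneous basis whose heights are the exponents of $\g$. For our three algebras $1$ is an exponent once and $2$ is not an exponent. The element $[f,c]$ has height $2$ and commutes with $c$, so it vanishes. Then $f$ lies in the centralizer at height $1$, and $c$ is proportional to $f$.

Suppose next that $\Sigma$ is a proper subset. Setting $f_j=0$ outside a subdiagram is a homomorphism of $\n$, so \eqref{obs} holds on every subdiagram. We derive two rules.

\smallskip
(i) \emph{Distinct nodes of $\Sigma$ are at distance at least three.} For three consecutive nodes $i,j,l$, the coefficient of $[f_i,[f_j,f_l]]$ in $[c,[f,c]]$ is
\[
2c_ic_l-c_j(c_i+c_l).
\]
So if two of the three nodes lie in $\Sigma$, the third does too. Two nodes of $\Sigma$ at distance one or two would therefore force $\Sigma$ to be the whole diagram.

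\smallskip
A connected diagram $I$ which is not of type $A$ has exactly one node $i$ whose root is not orthogonal to its highest root $\theta_I$. We call it the contact node. The corresponding algebra $\fa$ is $\fa_1\oplus\mathbb Cf_{\theta_I}$.

\smallskip
(ii) \emph{$\Sigma$ cannot meet such a subdiagram in its contact node alone.} The heights in $\fa_1$ run from $1$ to $s+1$, where $s+2$ is the height of $\theta_I$. The extreme heights are occupied only by $f_i$ and $f_{\theta_I-\alpha_i}$. Hence $f_i$ is a highest weight vector of spin $s/2$ for the principal $sl(2)$ of $I\setminus\{i\}$. No root below $\theta_I$ contains $\alpha_i$ twice, so $\ad_f^sf_i=\ad_{f-f_i}^sf_i$, and this is a non-zero multiple of $f_{\theta_I-\alpha_i}$. Its bracket with $f_i$ is not zero, contrary to \eqref{obs}.

\smallskip
For $G_2$, $\Sigma$ is a single node. The long root is excluded by (ii). The short root is excluded because $[f_S,[f,f_S]]=[f_S,[f_L,f_S]]\ne0$.

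For $F_4$ the diagram is $1-2\Rightarrow3-4$. The nodes $2$, $3$, $4$, $1$ are the contact nodes of $\{1,2,3\}$, $\{2,3\}$, $\{2,3,4\}$ and the whole diagram respectively. Rules (i) and (ii) exclude them in this order.

For $E_8$ the diagram is the chain $1-3-4-5-6-7-8$, with $2$ attached to $4$. Each node is the contact node of a subdiagram:
\[
\begin{array}{c|cccccccc}
\text{node}&3&4&5&2&6&7&1&8\\ \hline
\text{type}&D_5&D_4&D_5&E_6&D_6&D_7&E_7&E_8\\
\text{nodes of }I&1\text{--}5&2\text{--}5&2\text{--}6&1\text{--}6&2\text{--}7&2\text{--}8&1\text{--}7&1\text{--}8
\end{array}
\]
Rules (i) and (ii) exclude the nodes $3$, $4$ and $5$. If $2\in\Sigma$, rule (ii) for $E_6$ requires $1\in\Sigma$ or $6\in\Sigma$.

If $1,2\in\Sigma$, restrict to the nodes $1,\dots,5$, where $c=c_1f_1+c_2f_2$. Put $Z=[f_1,[f_3,[f_5,[f_2,f_4]]]]\neq0$. The component of $[c,\ad_f^3c]$ on the root $\alpha_1+\dots+\alpha_5$ is
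\[
c_1c_2\Big(2\,[f_1,[f_3,[f_5,[f_4,f_2]]]]+[f_2,[f_5,[f_4,[f_3,f_1]]]]\Big)=c_1c_2(-2Z+Z)\ne0 .
\]
If $2,6\in\Sigma$, restrict to the chain $2-4-5-6-7$, of type $A_5$. In terms of $6\times6$ matrix units, $f=\sum_jE_{j,j+1}$ and $c=c_2E_{12}+c_6E_{45}$. Then
\[
\ad_f^3c=(c_6-c_2)E_{15}-3c_6E_{26},\qquad [c,\ad_f^3c]=-3c_2c_6E_{16}\neq0 .
\]
Both results contradict \eqref{obs}, so $2\notin\Sigma$. Rules (i) and (ii) now exclude $6$, $7$, $1$ and $8$ in this order. This proves the claim about \eqref{obs}.

We conclude that every $\xi_j$, for every $\mu$, is proportional to $F$. The same holds for $n^{-1}\p n/\p t$, which differs from $F$ by a combination of the $\xi_j$. Since $F\ne0$, the map $n$ has constant rank one, and its image is locally a single curve. Hence $n(t)=n_*(\sigma(t))$, where $n_*$ is a fixed solution of \eqref{hor} and only $\sigma$ depends on the $y_\mu$. As $b$ is determined by $n$, the statement at the beginning of this section follows.

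\medskip

In control theory, an invertible integral-free parametrization is known as flatness \cite{FLMR}. For two functions $u_i$ its existence is decided by Cartan's criterion \cite{Car}, which covers $G_2$. For more than two, the standard necessary condition is the ruled manifold criterion \cite{SR}. It holds trivially for \eqref{hor}, whose admissible velocities fill an open subset of a linear space. Condition \eqref{obs} is stronger because it involves brackets of all orders. Its derivation used only the grading of $\n$, so it applies, with $F$ in place of $f$, to horizontal curves in any graded nilpotent group.

\section{Conclusion}

We have extended the multi-time description of finite $\W_3$ transformations to all $\W_N$. The gauge is \eqref{gauge}, and the transformations are \eqref{K}--\eqref{wdiff}. For a general simple Lie algebra the finite transformations are given by \eqref{main}. The least number of integrations is one for $G_2$, $F_4$ and $E_8$, and zero in all other cases.

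A multi-time description with freely chosen data on the axis, and a transformation law of finite order in these data, is a closed formula. By sect.\,5 none exists for $G_2$, $F_4$ or $E_8$, whatever finite number of times is added. For the same reason the integral-free parametrization of the curves \eqref{hor} cannot be extended from the classical groups to all simple groups. On the other hand, the general solution of the Toda equations is built from two solutions of \eqref{hor} \cite{LS}. By sect.\,4 it needs at most one integration per chirality, and none for $E_6$ and $E_7$.

Some questions remain. The extension of arbitrary axis data to the higher times is only formal, and we make no claim about its convergence; sects.\,4 and 5 do not use it. Formula \eqref{main} involves the solution $\Psi$ of the linear problem of the background, just as \eqref{Ut} involves the background away from the axis. We have not determined when this non-local dependence can be removed. It would also be interesting to apply \eqref{obs} to the $\W$-algebras of non-principal $sl(2)$ embeddings.

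\end{document}
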